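\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ii}{\mathtt{i}}
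\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\logZ}{logZ}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Astab}{\mathcal{A}\mathrm{Stab}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Jordan--H\"older filtrations and augmented stability conditions]{Eventual Jordan--H\"older filtrations and augmented stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robotis and Vilches showed that a path of Bridgeland stability conditions converges in the space of augmented stability conditions if its central charge has constant imaginary part, is analytic at infinity, and satisfies a limiting support property.

We give a short proof of this criterion. A direct comparison of two points of the path shows that every object has a single filtration which is a Jordan--H\"older filtration at all late times. The conditions for convergence are then read off from this filtration.
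\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A path in Bridgeland's manifold $\Stab(\cD)$ of stability conditions on a triangulated category $\cD$ \cite{Br07} can escape to infinity in several ways. In one of the mildest, phases converge while the masses of some objects tend to zero. For the derived category of a Calabi--Yau manifold, this is the expected mirror of a degeneration of complex structure in which Lagrangian cycles shrink. Halpern-Leistner and Robotis \cite{HLR} enlarge $\Stab(\cD)/\bC$ to the space $\Astab(\cD)$ of \emph{augmented stability conditions}, where such a path may acquire a limit.

Convergence in $\Astab(\cD)$ involves estimates that are uniform over infinitely many objects. Robotis and Vilches \cite{RV} found a practical criterion for it, on which their results for K3 and Enriques surfaces rest. This note gives a simpler proof of their criterion.

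\subsection{Main results}
Fix a surjection $v\colon \mathrm{K}_0(\cD)\to\Lambda$ onto a lattice of finite rank, and a norm on $\Lambda_\bR$. Let $\sigma_t=(Z_t,\cP_t)$, for $t\in[0,\infty)$, be a continuous path in $\Stab(\cD)$, with mass functions $m_t$. The hypotheses of \cite{RV} are the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The imaginary part $B=\Im Z_t$ does not depend on $t$.
\item\label{A2} For $t\gg0$ there is a convergent expansion $Z_t=\sum_{n\ge0}W_nt^{-n}$ with $W_n\in\Hom(\Lambda,\bC)$.
\item\label{A3} There are $t_0>0$ and constants $C_\nu>0$ such that every object $E$ which is $\sigma_s$-stable for some $s\ge t_0$ satisfies
\[
|Z_t(E)|\ge C_\nu\, t^{-\nu}\norm{v(E)}\qquad\text{for all }t\ge t_0 .
\]
Here $\nu=0$ if $m_t(E)\not\to0$. Otherwise $\nu$ is defined by $m_t(E)\sim c\,t^{-\nu}$ with $c>0$.
\end{enumerate}

\begin{introthm}[{\cite[Thm.~4.20]{RV}}]\label{T:main}
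A path satisfying \ref{A1}, \ref{A2} and \ref{A3} is strongly quasi-convergent. Hence its image in $\Stab(\cD)/\bC$ converges in $\Astab(\cD)$ for the strong topology.
\end{introthm}

Strong quasi-convergence is spelled out in Definition~\ref{D:strong}, and Remark~\ref{R:pure} explains which objects its uniformity condition concerns. We obtain that condition with the rate $O(1/t)$. The proof passes through the following structural statement.

\begin{introthm}[= Proposition~\ref{P:eventual}]\label{T:eventual}
Under the same hypotheses, every non-zero object of $\cD$ has a filtration whose factors, for all $t\gg0$, are $\sigma_t$-stable of non-increasing phase.
\end{introthm}

The argument has two steps. First, a $\sigma_s$-stable subobject or quotient of extreme phase serves as a test object for $\sigma_t$. This compares phases at any two late times, and therefore masses, before any limit has been constructed. Second, an object of bounded mass has only finitely many classes of stable factors, and by analyticity their phases eventually stop crossing. This gives Theorem~\ref{T:eventual}.

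Limit Harder--Narasimhan filtrations then arise by grouping the factors in Theorem~\ref{T:eventual}. The support property of the limit follows by summing over the factors, and a stable lift is one of the factors.

\subsection{Relations to other work}
Theorem~\ref{T:main}, its hypotheses, and the filtration by order of vanishing of mass are due to Robotis and Vilches. Their proof \cite[\S4]{RV} starts from an estimate on Harder--Narasimhan polygons. It then uses separate approximation arguments for limit filtrations, stable lifts, uniform convergence of phases, and uniform convergence of masses. Lemma~\ref{L:compare} and Proposition~\ref{P:eventual} replace these five arguments.

No lemma of \cite{RV} is used in our proof. Like \cite{RV}, we rely on two general results which apply only once convergence properties of a path are known. One constructs the limiting data of a quasi-convergent path (Theorem~\ref{T:HLJR}). The other passes from the first sentence of Theorem~\ref{T:main} to the second (Theorem~\ref{T:HLR}).

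Several ideas below have earlier sources. The passage from bounded mass to finitely many walls is Bridgeland's \cite[\S9]{Br08}, and our comparison of masses is in the spirit of \cite[\S8]{Br07}. Woolf \cite[\S3]{Woo} derives limit filtrations from a Cauchy estimate when no mass vanishes. Stabilization of Harder--Narasimhan filtrations appears in work of Bayer \cite{Bay09} at large volume, and of Bolognese \cite[Prop.~5.2]{Bol} for certain Cauchy sequences with a limiting support property. Wu and Zhang \cite{WZ} use an eventually constant ordering of stable factors to check quasi-convergence for $\mathbf{P}^1$. Quotients by massless objects are studied in \cite{BPPW,Cho}, and Chou \cite[Prop.~5.12]{Cho} proves quasi-convergence for certain paths with fixed heart on K3 surfaces.

\subsection{Structure of the paper}
Section~\ref{S:prelim} collects definitions and quoted results. Theorems~\ref{T:main} and~\ref{T:eventual} are proved in Section~\ref{S:proof}. Section~\ref{S:surfaces} records a shortcut for checking \ref{A3} on K3 and Enriques surfaces.

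\subsection*{Notation and conventions}
Stability conditions satisfy the support property with respect to $v$. We write $\phi_t^{\pm}(E)$ for the largest and smallest Harder--Narasimhan (HN) phases of $E$ for $\sigma_t$, and $\ii=\sqrt{-1}$. In estimates written with $O(\cdot)$, the implied constant and the range of validity depend on the path but \emph{not on the objects involved}. Terms $o(1)$ and the phrase ``$t\gg0$'' may depend on the objects.

\section{Preliminaries}\label{S:prelim}

Let $\sigma=(Z,\cP)$ be a stability condition with heart $\cA=\cP(0,1]$. By the support property, each $\cP(\phi)$ has finite length. So the HN filtration of a non-zero object refines to a \emph{Jordan--H\"older (JH) filtration}, meaning one with stable factors of non-increasing phase. These \emph{stable factors} $G_i$ are unique up to order and isomorphism, and $m(E)=\sum_i|Z(G_i)|$. If their phases all lie within $\delta<1/2$ of a fixed number, then
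\begin{equation}\label{E:cos}
\cos(\pi\delta)\,m(E)\le|Z(E)|\le m(E).
\end{equation}

For $0\ne E\in\cA$ put $\theta(E)=\frac1\pi\arg Z(E)\in(0,1]$. Non-zero subobjects of $E$ have $\theta\le\phi^+(E)$, and non-zero quotients have $\theta\ge\phi^-(E)$. A subobject with $\theta=\phi^+(E)$ is semistable. If it is stable, it is the first step of a JH filtration of $E$.

We need a special case of Ikeda's triangle inequality \cite[Prop.~3.3]{Ike}. For completeness we prove it, by applying Cauchy's perimeter formula to the HN polygon.

\begin{lem}\label{L:subadditive}
If $0\to E'\to E\to E''\to0$ is exact in $\cA$, then $m(E)\le m(E')+m(E'')$.
\end{lem}

\begin{proof}
For $0<\alpha<\pi$ let $h_E(\alpha)=\sup_{F\subset E}\Im(e^{-\ii\alpha}Z(F))$. Intersecting $F$ with $E'$ shows that $h_E\le h_{E'}+h_{E''}$. If $G$ is stable, the phase bounds on its subobjects and quotients give $h_G(\alpha)=|Z(G)|\max\{0,\sin(\pi\theta(G)-\alpha)\}$. The upper bound $h_E\le\sum_ih_{G_i}$, summed over the stable factors, is therefore attained at a step of a JH filtration. Hence $\int_0^\pi h_E\,\mathrm{d}\alpha=m(E)-\Re Z(E)$, and $\Re Z$ is additive.
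\end{proof}

\subsection{Quasi-convergent paths}
A non-zero object $E$ is \emph{limit semistable} for a path $\sigma_\bullet$ if $\phi_t^+(E)-\phi_t^-(E)\to0$. For such $E$ and $t\gg0$, let $\logZ_t(E)$ be the logarithm of $Z_t(E)$ with imaginary part in $[\pi\phi_t^-(E),\pi\phi_t^+(E)]$.

\begin{defn}[{\cite[Defn.~2.8]{HLJR}}]\label{D:qc}
The path $\sigma_\bullet$ is \emph{quasi-convergent} if:
\begin{enumerate}
\item every non-zero object has a \emph{limit HN filtration}, that is, one with limit semistable factors $H_1,\dots,H_n$ such that $\liminf_{t\to\infty}\,(\phi_t^+(H_i)-\phi_t^+(H_{i+1}))>0$ for $i<n$; and
\item for limit semistable $E$ and $F$, the ratio $z_t/(1+|z_t|)$ converges, where $z_t=\logZ_t(E)-\logZ_t(F)$.
\end{enumerate}
\end{defn}

We only need the case in which every limit semistable object satisfies
\begin{equation}\label{E:log}
\logZ_t(E)=-\nu\log t+c_E+o(1),
\end{equation}
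where $c_E\in\bC$ and $\nu$ lies in a finite set of non-negative integers. We call $\nu$ the \emph{order} of $E$ and $\Im(c_E)/\pi$ its \emph{limit phase}. Let $\cD_{\ge\nu}$ be the full subcategory of objects whose limit HN factors all have order at least $\nu$, and let $\cD_{>\nu}=\cD_{\ge\nu+1}$. After normalizing by the $\bC$-action, the construction of Halpern-Leistner, Jiang and Robotis takes the following form.

\begin{thm}[{\cite[\S2]{HLJR}}]\label{T:HLJR}
Let $\sigma_\bullet$ be quasi-convergent and satisfy \eqref{E:log}. Then each $\cD_{\ge\nu}$ is a thick triangulated subcategory. For each order $\nu$ that occurs, $\cG_\nu=\cD_{\ge\nu}/\cD_{>\nu}$ carries a pre-stability condition $\tau_\nu$ with central charge $\lim_{t\to\infty}t^\nu Z_t$. Up to isomorphism, its semistable objects of phase $\phi$ are the images of the limit semistable objects of order $\nu$ and limit phase $\phi$.
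\end{thm}

We write $\gr_\nu(\Lambda)$ for $v(\mathrm{K}_0(\cD_{\ge\nu}))/v(\mathrm{K}_0(\cD_{>\nu}))$ modulo torsion.

\subsection{Augmented stability conditions}
The next definition and theorem come from \cite[Defn.~5.19 and Prop.~5.21]{HLR}. We quote them in the form in which they are recalled in \cite[\S4.2]{RV}. Call a non-zero object \emph{pure of order $\nu$} if, for $t\gg0$, all its $\sigma_t$-stable factors lie in $\cD_{\ge\nu}\setminus\cD_{>\nu}$.

\begin{defn}\label{D:strong}
A quasi-convergent path satisfying \eqref{E:log} is \emph{strongly quasi-convergent} if each $\tau_\nu$ has the support property with respect to $\gr_\nu(\Lambda)$, and the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Let $E_1,\dots,E_p$ be limit semistable objects, one of each order. For distinct indices $i,j,k,l$, the ratio $(\logZ_t(E_i)-\logZ_t(E_j))/(\logZ_t(E_k)-\logZ_t(E_l))$ converges in $\mathbf{P}^1$.
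\item\label{S2} Every $\tau_\nu$-stable object is isomorphic in $\cG_\nu$ to an object of $\cD_{\ge\nu}$ which is $\sigma_t$-stable for all $t\gg0$.
\item\label{S3} Uniformly over pure objects $E$ of order $\nu$,
\[
\phi_t^\pm(E)\to\phi^\pm_{\tau_\nu}(E)\qquad\text{and}\qquad\log\big(t^\nu m_t(E)\big)\to\log m_{\tau_\nu}(E).
\]
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Prop.~5.21]{HLR}}]\label{T:HLR}
The image in $\Stab(\cD)/\bC$ of a strongly quasi-convergent path converges in $\Astab(\cD)$ for the strong topology.
\end{thm}

\begin{rem}\label{R:pure}
In \cite[Props.~4.24 and 4.25]{RV}, the class of objects in \ref{S3} is denoted $\cD_\nu$. The proof there uses that the JH factors of an object of $\cD_0$ are all massive, and we have made this purity explicit. The assertion about masses would be false for arbitrary limit semistable objects of order $\nu$. For example, let $S_0,S_1$ be the simple modules over $k\times k$, with $Z_t(S_0)=-1$ and $Z_t(S_1)=-1/(1+t)$. This path satisfies \ref{A1}--\ref{A3}, but
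\[
m_t(S_0\oplus S_1^{\oplus N})=1+N/(1+t)
\]
does not converge uniformly in $N$. Proposition~\ref{P:uniform} gives an estimate valid for \emph{all} objects, which shows that factors of higher order are the only obstruction.
\end{rem}

\section{Paths with constant imaginary charge}\label{S:proof}

Throughout this section, $\sigma_\bullet$ satisfies \ref{A1}, \ref{A2} and \ref{A3}.

\subsection{Eventual Jordan--H\"older filtrations}
The first lemma is known; see \cite[Lems.~4.1 and 4.2]{RV} and compare \cite{Bay19}. We prove it in the manner of \cite[Lem.~6.4]{Br07}.

\begin{lem}\label{L:heart}
The categories $\cA=\cP_t(0,1]$, $\cT=\cP_t(1)$ and $\cF=\cP_t(0,1)$ do not depend on $t$.
\end{lem}

\begin{proof}
Take $s$ and $t$ so close that $|\phi_s^\pm-\phi_t^\pm|<1$ on all non-zero objects. Given $E\in\cP_s(\le1)$, there is a triangle $E'\to E\to E''$ with $E'\in\cP_t(1,2)$ and $E''\in\cP_t(\le1)$. Both $E$ and $E''[-1]$ lie in $\cP_s(\le1)$, hence so does $E'$. Also $E'\in\cP_s(>0)$, so $B(E')\ge0$. Since $B$ is negative on non-zero objects of $\cP_t(1,2)$, we get $E'=0$.

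Thus $\cP_s(\le1)\subset\cP_t(\le1)$, and equality holds by symmetry. The t-structure is locally constant in $t$, hence constant. Finally, $\cT=\{E\in\cA:B(E)=0\}$ and $\cF=\{E\in\cA:\Hom(\cT,E)=0\}$.
\end{proof}

Let $E$ be a non-zero object of a shift of $\cA$. Since $Z_t(E)\neq0$, there is a least $n$ with $W_n(E)\ne0$, which we denote by $\ord E$. This is the exponent $\nu$ in \ref{A3}. Indeed, if $\ord E=0$ then $m_t(E)\ge|Z_t(E)|\not\to0$. If $\ord E>0$ then $B(E)=0$, so $E$ lies in a shift of $\cT$ and $m_t(E)=|Z_t(E)|$. Non-zero objects of $\cF$ have $B>0$, and so have order $0$.

Given any non-zero $E\in\cD$, filter it by its cohomology objects with respect to $\cA$. Split each of these by the torsion pair $(\cT,\cF)$, and choose a composition series of the part in $\cT$. The resulting filtration does not depend on $t$. We call its factors the \emph{blocks} of $E$. Up to shift, a block is either a simple object of $\cT$, which is stable for all $t$, or a non-zero object of $\cF$. For every $t$, concatenating JH filtrations of the blocks gives a JH filtration of $E$.

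Let $\cS$ be the class of objects of $\cA$ that are $\sigma_s$-stable for some $s\ge t_0$.

\begin{lem}\label{L:charge}
Only finitely many orders occur. There is $C>0$ such that every $G\in\cS$, of order $\nu$ say, satisfies
\[
|W_\nu(G)|\ge C\norm{v(G)}\qquad\text{and}\qquad t^\nu Z_t(G)=W_\nu(G)\,\big(1+O(1/t)\big).
\]
\end{lem}

\begin{proof}
The subspace $\bigcap_{n<\nu}\ker W_n\subset\Lambda_\bR$ drops in dimension after each order $\nu$ that occurs, which proves finiteness. The inequality follows by letting $t\to\infty$ in \ref{A3}. It implies the last estimate, because $|t^\nu Z_t(G)-W_\nu(G)|=O(1/t)\norm{v(G)}$ by \ref{A2}.
\end{proof}

\begin{lem}\label{L:compare}
As $r\to\infty$, uniformly over $s,t\ge r$ and $0\ne E\in\cF$,
\[
\phi_t^\pm(E)-\phi_s^\pm(E)=O(1/r)\qquad\text{and}\qquad\log m_t(E)-\log m_s(E)=O(1/r).
\]
\end{lem}

\begin{proof}
Let $G_1,\dots,G_n\in\cS\cap\cF$ be the factors of a $\sigma_s$-JH filtration of $E$. By Lemma~\ref{L:charge} we have $Z_t(G_i)=Z_s(G_i)(1+O(1/r))$. Since $G_1$ is a subobject of $E$ and $G_n$ is a quotient,
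\begin{align*}
\phi_t^+(E)&\ge\theta_t(G_1)=\theta_s(G_1)+O(1/r)=\phi_s^+(E)+O(1/r),\\
\phi_t^-(E)&\le\theta_t(G_n)=\theta_s(G_n)+O(1/r)=\phi_s^-(E)+O(1/r).
\end{align*}
Exchanging $s$ and $t$ proves the first estimate.

Applied to $G_i$, this estimate shows that $\phi^\pm_t(G_i)$ are within $O(1/r)$ of $\theta_s(G_i)$. Lemma~\ref{L:subadditive} and \eqref{E:cos} now give
\[
m_t(E)\le\sum_im_t(G_i)\le\big(1+O(1/r)\big)\sum_i|Z_t(G_i)|\le\big(1+O(1/r)\big)\,m_s(E).
\]
Exchanging $s$ and $t$ proves the second estimate.
\end{proof}

\begin{prop}\label{P:eventual}
Every non-zero $E\in\cD$ has a filtration which is a $\sigma_t$-JH filtration for all $t\gg0$.
\end{prop}

\begin{proof}
Passing to blocks, we may assume $E\in\cF$. By Lemma~\ref{L:compare}, $m_t(E)$ is bounded on some interval $[r,\infty)$ with $r\ge t_0$. For $t\ge r$, each $\sigma_t$-stable factor $G$ of $E$ satisfies
\[
C_0\norm{v(G)}\le|Z_t(G)|\le m_t(E).
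\]
So the classes of all these factors form a finite set $V\subset\Lambda$. For $u,w\in V$, the sign of $\theta_t(u)-\theta_t(w)$ is that of $\Im\big(Z_t(u)\overline{Z_t(w)}\big)$, which is a convergent power series in $1/t$. Hence there is $s\ge r$ such that each of these signs, possibly zero, is constant on $[s,\infty)$.

Let $G\subset E$ be $\sigma_s$-stable of phase $\phi_s^+(E)$. Fix $t\ge s$, and let $H\subset E$ be any $\sigma_t$-stable subobject of phase $\phi_t^+(E)$. Both have classes in $V$, so $\theta_s(G)\ge\theta_s(H)$ implies $\theta_t(G)\ge\theta_t(H)=\phi_t^+(E)$. Thus $G$ is $\sigma_t$-semistable of phase $\phi_t^+(E)$, and we may choose $H$ inside $G$. Then $\theta_t(H)=\theta_t(G)$, so $\theta_s(H)=\theta_s(G)$. As $G$ is $\sigma_s$-stable, $H=G$.

So $G$ is the first step of a $\sigma_t$-JH filtration of $E$ for every $t\ge s$. For these $t$, the stable factors of $E/G$ are the remaining stable factors of $E$. The previous paragraph therefore applies to $E/G$ with the same $V$ and $s$. We conclude by induction on the number of $\sigma_s$-stable factors.
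\end{proof}

We call this the \emph{eventual filtration} of $E$, and its factors $G_1,\dots,G_n$ the \emph{eventual factors}. Each $G_i$ is a shift of an object of $\cS$. By Lemma~\ref{L:charge}, its phase converges to some $\phi_i$, and $W_{\ord G_i}(G_i)\in\bR_{>0}\,e^{\ii\pi\phi_i}$. We have $\phi_1\ge\dots\ge\phi_n$.

\subsection{Strong quasi-convergence}

\begin{prop}\label{P:limit}
The path $\sigma_\bullet$ is quasi-convergent and satisfies \eqref{E:log}. Each $\tau_\nu$ has the support property with respect to $\gr_\nu(\Lambda)$, and \ref{S1} and \ref{S2} hold.
\end{prop}

\begin{proof}
Grouping the eventual factors with equal $\phi_i$ gives a limit HN filtration. If $E$ is limit semistable, then all its $\phi_i$ are equal, say to $\phi$. With $\nu=\min_i\ord G_i$ we obtain
\begin{equation}\label{E:leading}
\lim_{t\to\infty}t^\nu Z_t(E)=W_\nu(E)=e^{\ii\pi\phi}\sum_{\ord G_i=\nu}|W_\nu(G_i)|\ne0 .
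\end{equation}
This proves \eqref{E:log}. So each $z_t$ in Definition~\ref{D:qc}(2) has the form $a\log t+c+o(1)$ with $a$ an integer, and $z_t/(1+|z_t|)$ converges. Likewise, the ratio in \ref{S1} tends to $(\nu_i-\nu_j)/(\nu_k-\nu_l)$, where $\nu_i$ is the order of $E_i$.

Theorem~\ref{T:HLJR} now applies. The category $\cD_{\ge\nu}$ consists of the objects whose eventual factors have order at least $\nu$. The central charge of $\tau_\nu$ is $W_\nu$, which vanishes on $\cD_{>\nu}$ and so descends to $\gr_\nu(\Lambda)$.

Let $X$ be $\tau_\nu$-semistable of phase $\phi$. It is the image of an object $E$ as in \eqref{E:leading}. The eventual factors of $E$ of order greater than $\nu$ vanish in $\cG_\nu$. Thus $X$ is an iterated extension of the $G_i$ of order $\nu$, and each of these is non-zero and $\tau_\nu$-semistable of phase $\phi$. In the quotient norm on $\gr_\nu(\Lambda)_\bR$, Lemma~\ref{L:charge} and \eqref{E:leading} give
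\[
\norm{v(X)}\le\sum_{\ord G_i=\nu}\norm{v(G_i)}\le C^{-1}|W_\nu(X)|,
\]
which is the support property. If $X$ is stable, there is only one $G_i$ of order $\nu$. It is isomorphic to $X$ in $\cG_\nu$ and is $\sigma_t$-stable for $t\gg0$. This proves \ref{S2}.
\end{proof}

For $E\in\cD_{\ge\nu}\setminus\cD_{>\nu}$, let $m_{t,\nu}(E)$ and $\phi^\pm_{t,\nu}(E)$ be the total mass and the extreme phases of those $\sigma_t$-stable factors of $E$ which have order $\nu$. These are exactly the stable factors of the blocks of order $\nu$. If $E$ is pure, all its blocks have order $\nu$, so $m_{t,\nu}(E)=m_t(E)$ and $\phi^\pm_{t,\nu}(E)=\phi_t^\pm(E)$ for every $t$.

\begin{prop}\label{P:uniform}
Uniformly over all $E\in\cD_{\ge\nu}\setminus\cD_{>\nu}$,
\[
\phi^\pm_{t,\nu}(E)=\phi^\pm_{\tau_\nu}(E)+O(1/t)\qquad\text{and}\qquad t^\nu m_{t,\nu}(E)=m_{\tau_\nu}(E)\,\big(1+O(1/t)\big).
\]
In particular, \ref{S3} holds. Moreover, $\phi_t^\pm(E)=\lim_{s\to\infty}\phi_s^\pm(E)+O(1/t)$ uniformly over all non-zero $E\in\cD$.
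\end{prop}

\begin{proof}
Let $H$ be a block of order $\mu$. Then $\phi_t^\pm(H)$ and $\log(t^\mu m_t(H))$ converge, with error $O(1/t)$. For a simple object of $\cT$ this is Lemma~\ref{L:charge}. For an object of $\cF$ it is Lemma~\ref{L:compare}, with $r=t$ and $s\to\infty$. Additive error bounds pass to maxima and minima, and relative error bounds pass to sums of positive terms. Hence $\phi_t^\pm(E)$, $\phi^\pm_{t,\nu}(E)$ and $\log(t^\nu m_{t,\nu}(E))$ converge with error $O(1/t)$.

To identify the limits, map the eventual filtration of $E$ to $\cG_\nu$. The surviving factors are the $G_i$ of order $\nu$. They are $\tau_\nu$-semistable, with non-increasing phases $\phi_i$ and masses $|W_\nu(G_i)|=\lim t^\nu|Z_t(G_i)|$. So they compute $\phi^\pm_{\tau_\nu}(E)$ and $m_{\tau_\nu}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Propositions~\ref{P:limit} and~\ref{P:uniform} verify Definition~\ref{D:strong}. Convergence in $\Astab(\cD)$ follows from Theorem~\ref{T:HLR}.
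\end{proof}

\section{K3 and Enriques surfaces}\label{S:surfaces}

In the applications of \cite[\S\S5--6]{RV}, condition \ref{A3} is checked through a reformulation by quadratic forms when $\nu=0$, and by listing the massless stable objects when $\nu>0$. The norm used in \cite[Prop.~5.3]{RV} in fact handles all orders at once. The list is then needed only to identify the limit.

\begin{cor}
Let $\sigma_\bullet$ satisfy \ref{A1} and \ref{A2}. Suppose that $\Lambda_\bR$ has a symmetric bilinear form which is negative definite on $\ker W_0$, and that $(v(E),v(E))\ge-2$ whenever $E$ is stable for some $\sigma_t$. Then $\sigma_\bullet$ is strongly quasi-convergent.
\end{cor}

\begin{proof}
For $M\gg0$ the quadratic form $M|W_0(u)|^2-(u,u)$ is positive definite. Since \ref{A3} does not depend on the norm, we may take this form as $\norm{u}^2$. Let $E$ be stable for some $\sigma_s$. If $\norm{v(E)}\ge2$, then
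\[
M|W_0(E)|^2\ge\norm{v(E)}^2-2\ge\tfrac12\norm{v(E)}^2 .
\]
So $E$ has order $0$. As $Z_t\to W_0$, we get $|Z_t(E)|\ge\norm{v(E)}/(2\sqrt M)$ for $t$ beyond a bound independent of $E$.

The remaining stable objects have finitely many classes, and for each of them $t^{\ord E}|Z_t(E)|$ has a positive limit. Our identification of $\ord E$ with the exponent in \ref{A3} used only \ref{A1} and \ref{A2}. Thus \ref{A3} holds, and Theorem~\ref{T:main} applies.
\end{proof}

For the Mukai pairing, the bound $(v(E),v(E))\ge-2$ holds on a K3 surface by \cite[\S5]{Br08}. It holds in the distinguished component of the stability manifold of an Enriques surface by \cite[Cor.~6.8]{RV}.

\end{document}
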